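\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\e}{\varepsilon}
\newcommand{\bd}{\bar\delta}

\begin{document}
\title[Vertex degree thresholds for arbitrary tiles]{Minimum vertex degree thresholds for tiling arbitrary hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be any $r$-uniform hypergraph, let $\pi(F)$ be its Tur\'an density, and let $\tau_1(F)$ be the normalized minimum vertex degree that forces a perfect $F$-tiling. We prove that
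\[
\frac{1-\pi(F)}{2r}\le 1-\tau_1(F)\le 1-\pi(F).
\]
This is a hypergraph counterpart of the Alon--Yuster theorem, valid for every tile. The factor $2r$ is optimal up to a factor of $4$, and up to a factor of $2$ when finite families of tiles are allowed. We also show that divisibility and covering barriers disappear above degree $(1+\pi(F))/2$, for every $F$. Vertex degree is the only degree for which the Tur\'an density controls the tiling threshold: for $2\le d<r$ we construct $r$-graphs whose $d$-degree Tur\'an density is $0$ and whose $d$-degree tiling threshold is arbitrarily close to $1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $r\ge2$. By an \emph{$r$-graph} we mean a hypergraph whose edges all have exactly $r$ vertices. For $0\le d<r$, the \emph{minimum $d$-degree} $\delta_d(H)$ of an $n$-vertex $r$-graph $H$ is the largest $m$ such that every $d$-set of vertices lies in at least $m$ edges. We use the normalization
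\[
\bd_d(H)=\delta_d(H)\Big/\binom{n-d}{r-d}.
\]
Thus $\bd_0(H)$ is the edge density. The cases $d=1$ and $d=r-1$ are called \emph{vertex degree} and \emph{codegree}.

An \emph{$F$-tiling} in $H$ is a set of disjoint copies of an $r$-graph $F$, and it is \emph{perfect} when no vertex of $H$ is left over. We attach three thresholds to $F$. Each is the infimum of all $\delta\ge0$ such that the stated conclusion holds whenever $n$ is large and $H$ is an $n$-vertex $r$-graph with $\bd_d(H)\ge\delta$.
\begin{itemize}
\item The \emph{$d$-degree Tur\'an density} $\pi_d(F)$: $H$ contains a copy of $F$.
\item The \emph{almost tiling threshold} $\sigma_d(F)$: some $F$-tiling in $H$ misses only $o(n)$ vertices.
\item The \emph{tiling threshold} $\tau_d(F)$: if $|V(F)|$ divides $n$, then $H$ has a perfect $F$-tiling.
\end{itemize}
We have $\pi_d(F)\le\sigma_d(F)\le\tau_d(F)$. The usual Tur\'an density is $\pi(F)=\pi_0(F)$, and deleting vertices of low degree shows that $\pi_1(F)=\pi(F)$ (see \cite{Kee}).

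For graphs, these parameters are closely tied to each other. The Erd\H os--Stone theorem \cite{ES} gives $1-\pi(F)=1/(\chi(F)-1)$. Building on the Hajnal--Szemer\'edi theorem \cite{HS}, Alon and Yuster \cite{AY} proved that $1-\tau_1(F)\ge1/\chi(F)$. Consequently
\begin{equation}\label{eq:AY}
\frac{1-\pi(F)}{2}\le 1-\tau_1(F)\le 1-\pi(F)\qquad\text{for every graph $F$.}
\end{equation}
In other words, a perfect tiling tolerates at least half as many missing edges at a vertex as a single copy does. Later Koml\'os \cite{Kom} determined $\sigma_1(F)$, and K\"uhn and Osthus \cite{KO} determined $\tau_1(F)$.

For $r\ge3$, tiling thresholds have been studied one class of tiles at a time. The case of a single edge was reduced to a probabilistic inequality in \cite{AFHRRS,FJ}, and this inequality was recently proved \cite{FHWYZZ,NW}. Under codegree conditions, Mycroft \cite{Myc} settled all complete $r$-partite tiles. The codegree threshold is also known for some other tiles, including the tetrahedron $K_4^3$ \cite{KM,LM} and the generalized triangle \cite{BKMM}; for larger cliques see \cite{DHLP,LM}. Under vertex degree conditions, Han, Zang and Zhao \cite{HZZ} settled all complete $3$-partite $3$-graphs. They discovered that a \emph{covering barrier} can be decisive, in addition to the familiar space and divisibility barriers. In their concluding remarks they placed the covering threshold between the Tur\'an density and the tiling threshold. Lang \cite{Lang} then showed that $\tau_d(F)$ is always the largest of the thresholds for these three barriers, which leaves the problem of estimating them. To our knowledge, the estimates available for a general tile depend on its size or its degrees. For example, Lu and Sz\'ekely \cite{LS} obtained a lower bound of order $1/(r\Delta)$ on $1-\tau_1(F)$, where $\Delta$ is the maximum vertex degree of $F$.

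We prove that \eqref{eq:AY} extends to every hypergraph, with a constant that depends only on the uniformity.

\begin{theorem}[Main Result]\label{thm:main}
For every $r\ge2$ and every $r$-graph $F$,
\[
\frac{1-\pi(F)}{2r}\le 1-\tau_1(F)\le 1-\pi(F).
\]
More generally, $1-\tau_d(F)\ge(1-\pi_{d-1}(F))/(2r)$ for all $1\le d<r$.
\end{theorem}

Thus the vertex degree tiling problem and the Tur\'an problem are equivalent up to a constant factor in the density of missing edges. The route taken for graphs, which replaces $F$ by a complete multipartite supergraph, cannot give this. Indeed, the tiles in Construction~\ref{con:one} have $1-\pi=\Theta_r(1/m)$, while every complete multipartite $r$-graph containing one of them has $1-\tau_1=O_r(m^{1-r})$.

Our second result shows that the dependence on $r$ comes from space barriers alone.

\begin{theorem}\label{thm:half}
For all $1\le d<r$ and every $r$-graph $F$,
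\[
\sigma_d(F)\le\tau_d(F)\le\max\left\{\sigma_d(F),\ \frac{1+\pi_{d-1}(F)}2\right\}.
\]
\end{theorem}

The case of a single edge appears in \cite{AFHRRS}. The second term in the maximum can be the true threshold: by \cite{HZZ}, the complete $3$-partite $3$-graph $K_{1,1,3}$ has $\pi=0$, $\sigma_1=9/25$ and $\tau_1=1/2$.

We prove both theorems for \emph{families}. In this paper a family $\F$ is a nonempty finite set of $r$-graphs of the same order. Its thresholds are defined as above, where a copy of $\F$ means a copy of any member. The next theorem shows that the factor $2r$ cannot be lowered below $r/2$ for single tiles, or below $r+1$ for families.

\begin{theorem}\label{thm:sharp}
Let $r\ge3$.
\begin{enumerate}[(i)]
\item For every $0<p<1$ there is an $r$-graph $F$ with $\pi(F)\le p$ and $1-\tau_1(F)\le\frac2r\ln\frac1p$.
\item For every $0<C<r+1$ there is a family $\F$ of $r$-graphs with $1-\tau_1(\F)<(1-\pi(\F))/C$.
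\end{enumerate}
\end{theorem}

In particular, for $1/2\le p<1$, the supremum of $\tau_1(F)$ over all $r$-graphs with $\pi(F)\le p$ is $1-\Theta((1-p)/r)$, with absolute implied constants.

Theorem~\ref{thm:main} is two-sided for $d=1$ because $\pi_0=\pi_1$. For $d\ge2$ one might hope to replace $\pi_{d-1}$ by $\pi_d$. This fails in the strongest possible way.

\begin{theorem}\label{thm:higher}
For all $2\le d<r$ and $\e>0$ there is an $r$-graph $F$ with $\pi_d(F)=0$ and $\tau_d(F)\ge\sigma_d(F)>1-\e$.
\end{theorem}

As in \cite{HZZ}, we obtain the upper bounds on $\tau_d$ from two lemmas, following the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. In both lemmas, $1\le d<r$ and $\F$ is a family of $r$-graphs of order $f$.

\begin{lemma}[Almost Tiling Lemma]\label{lem:almost}
Let $\gamma,\alpha>0$ and let $n$ be sufficiently large. Every $n$-vertex $r$-graph $H$ with
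\[
\bd_d(H)\ge1-\frac{1-\pi_{d-1}(\F)}{2r}+\gamma
\]
has an $\F$-tiling that misses at most $\alpha n$ vertices.
\end{lemma}

\begin{lemma}[Absorbing Lemma]\label{lem:abs}
For every $\gamma>0$ there is $\alpha>0$ with the following property. If $n$ is sufficiently large and $H$ is an $n$-vertex $r$-graph with
\[
\bd_d(H)\ge\frac{1+\pi_{d-1}(\F)}2+\gamma,
\]
then there is a set $W$ of at most $\gamma n/(4r)$ vertices such that $H[W\cup U]$ has a perfect $\F$-tiling for every (possibly empty) $U\subseteq V(H)\setminus W$ with $|U|\le\alpha n$ and $f\mid |U|$.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:half}]
Put $\delta=\max\{\sigma_d(\F),(1+\pi_{d-1}(\F))/2\}$. Let $\gamma>0$, let $n$ be a large multiple of $f$, and let $H$ be an $n$-vertex $r$-graph with $\bd_d(H)\ge\delta+\gamma$. Take $\alpha$ and $W$ from Lemma~\ref{lem:abs}. Deleting $W$ lowers each $d$-degree by at most $|W|\binom{n-d-1}{r-d-1}\le\frac\gamma2\binom{n-d}{r-d}$. Hence $\bd_d(H-W)\ge\sigma_d(\F)+\gamma/2$, and some $\F$-tiling of $H-W$ misses a set $U$ of at most $\alpha n$ vertices. Since $f$ divides $n$ and $|W|$, it divides $|U|$. Adding a perfect tiling of $H[W\cup U]$ gives one of $H$. This proves Theorem~\ref{thm:half}.

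By Lemma~\ref{lem:almost} we have $\delta\le1-(1-\pi_{d-1}(\F))/(2r)$. Together with $\tau_1\ge\pi_1=\pi_0$, this gives Theorem~\ref{thm:main}.
\end{proof}

The difficulty in both lemmas is that we know nothing about $F$ except its Tur\'an density, and this gives no control over where a copy of $F$ lies. We therefore apply the definition of the Tur\'an density to auxiliary $r$-graphs, built so that \emph{every} copy of $F$ in them is useful.

For Lemma~\ref{lem:almost}, linear programming duality asks us to find copies of $F$ of at most average weight, for any given weighting of $V(H)$. A vertex of the auxiliary $r$-graph is a point that moves periodically between two vertices of $H$, with time-averaged weight equal to the average weight of $H$. We let $r$ such points form an edge if they occupy an edge of $H$ at all times. Any copy of $F$ formed by moving points is then light at some moment. Since $r$ points make at most $2r$ moves per period, the density of missing edges grows by a factor of at most $2r$. The splitting of a distribution into two-point distributions that we need is classical (it is used, for example, by Feige \cite{Fei}), and our random arcs are reminiscent of Katona's circle method \cite{Kat}.

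Section~2 contains the constructions for Theorems~\ref{thm:sharp} and~\ref{thm:higher}. Lemmas~\ref{lem:abs} and~\ref{lem:almost} are proved in Sections~3 and~4. In Section~5 we discuss covering thresholds, the tetrahedron and some open problems.

\medskip
\noindent\textbf{Notations.}
We write $[m]=\{1,\dots,m\}$. A \emph{non-edge} of an $r$-graph is an $r$-set of its vertices that is not an edge. Constants in a hierarchy $x\ll y\ll z$ are chosen from right to left, each small enough in terms of those already chosen. We assume that $f\ge r$, as otherwise all thresholds are zero. Roundings that play no role are ignored.

\section{Extremal examples}

We use the standard fact that the Tur\'an density of a finite set of $r$-graphs does not change when its members are replaced by blow-ups of themselves (see \cite[Section 2]{Kee}).

The \emph{expansion} of $K_m$ is the $r$-graph obtained by adding $r-2$ new vertices to each edge of $K_m$, using different vertices for different edges. Put $P_m=\prod_{i=1}^{r-1}(1-i/m)$. Mubayi \cite{Mub} (see also \cite{Pik}) proved that the expansion of $K_m$ has Tur\'an density $P_{m-1}$ for $m>r$. This remains true for $m=r$, when the expansion is $r$-partite and $P_{r-1}=0$.

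\begin{construction}[Space Barrier I]\label{con:one}
Let $m\ge r\ge3$. Let $F_{m,s}$ be obtained from the expansion of $K_m$ by replacing the $m$ original vertices with sets $X_1,\dots,X_m$ of $s$ clones each. For $0<b<1$, let $H_1$ be the $n$-vertex $r$-graph with a distinguished set $B$ of $bn$ vertices, whose edges are the $r$-sets with at most one vertex in $B$.
\end{construction}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (i)]
Let $m\ge r$ be minimal with $P_m>p$. Then $\pi(F_{m,s})=P_{m-1}\le p$ for all $s$. From $p<P_m\le\exp(-\binom r2/m)$ we get $\frac{r-1}m<\frac2r\ln\frac1p$. Choose $b\in(1/m,1)$ with $(r-1)b\le\frac2r\ln\frac1p$. We have $\bd_1(H_1)\ge(1-b)^{r-1}-o(1)$.

Any two vertices from different sets $X_i$ lie in a common edge of $F_{m,s}$. So in a copy of $F_{m,s}$ in $H_1$, at most one $X_i$ meets $B$. The proportion of the vertices of this copy that lie in $B$ is thus at most $\big(s+(r-2)\binom m2\big)/(ms)$, which is less than $b$ for large $s$. Hence $H_1$ has no perfect $F_{m,s}$-tiling, and $\tau_1(F_{m,s})\ge(1-b)^{r-1}\ge1-(r-1)b$.
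\end{proof}

\begin{construction}[Space Barrier II]\label{con:two}
Given $r\ge3$, $s\in\mathbb N$ and $\xi>0$, put $q=s^{r-2}$ and $\beta=q^{1-r}=(qs)^{2-r}$. Split $n$ vertices into a set $B$ of size $\xi n$ and equal classes $V_{i,j}$ with $(i,j)\in[q]\times[s]$. Let $H_2$ be the $r$-graph whose non-edges are
\begin{itemize}
\item the $r$-sets with at least two vertices in $B$;
\item the $r$-sets contained in $\bigcup_jV_{i,j}$ for some $i$;
\item the $r$-sets with one vertex in $B$ and $r-1$ vertices in a single class $V_{i,j}$.
\end{itemize}
\end{construction}

Fix a vertex $v$ of $H_2$. A proportion of at most $r\xi$ of the $r$-sets through $v$ contain a vertex of $B\setminus\{v\}$. The other non-edges through $v$ make up a proportion of at most $q^{1-r}+o(1)$ if $v\notin B$, and at most $(qs)^{2-r}+o(1)$ if $v\in B$. Hence $\bd_1(H_2)\ge1-\beta-r\xi-o(1)$.

\begin{proof}[Proof of Theorem \ref{thm:sharp} (ii)]
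Choose $1/M\ll1/s\ll\eta\ll\e\ll1/r$, and define $q$ and $\beta$ as above. Let $\cG$ be the family of $r$-graphs $G$ on $[M]$ with $\bd_1(G)\ge1-(r+1-\e)\beta$. If $H$ is large and $\bd_1(H)\ge1-(r+1-2\e)\beta$, then $M$ random vertices of $H$ span a member of $\cG$ with positive probability. This follows from McDiarmid's inequality, as in the proof of Lemma~\ref{lem:super} below. Therefore
\begin{equation}\label{eq:G}
1-\pi(\cG)=1-\pi_1(\cG)\ge(r+1-2\e)\beta.
\end{equation}

Call a vertex $v$ of $G$ \emph{colorable} if there is a map $\psi_v\colon V(G)\setminus\{v\}\to[q+1]\times[s]$ such that
\begin{enumerate}[(a)]
\item the first coordinate of $\psi_v$ is not constant on any edge of $G-v$;
\item $\psi_v$ is not constant on $e\setminus\{v\}$ for any edge $e\ni v$.
\end{enumerate}

\begin{claim}
Every $G\in\cG$ has a vertex that is not colorable.
\end{claim}

\begin{proof}
Suppose that $\psi_v$ exists for every $v$. Call a pair of vertices \emph{heavy} if it lies in at least $\frac12(\eta/q)^{r-2}\binom{M-2}{r-2}$ non-edges. Summing the number of non-edges through a pair over all pairs at a given vertex gives at most $(r+1)\beta(M-1)\binom{M-2}{r-2}$. So each vertex is in at most $2(r+1)\eta^{2-r}M/q\le\eta M$ heavy pairs.

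The first coordinate of $\psi_v$ splits $V(G)\setminus\{v\}$ into $q+1$ classes. Delete the classes with fewer than $\eta M/q$ vertices, then delete the vertices that form a heavy pair with $v$, and call the remaining set $U_v$. Then $|U_v|\ge(1-4\eta)M$. By (a), two vertices of $U_v$ with the same first coordinate form a heavy pair.

We count non-edges of two kinds. First fix one vertex $u$, and take the $r$-subsets of $U_u$ on which the first coordinate of $\psi_u$ is constant. They are non-edges by (a), and all their pairs are heavy. By convexity, their number is at least
\[
(q+1)\binom{(1-4\eta)M/(q+1)}{r}\ge(1-\sqrt\eta)\beta\binom Mr.
\]
Second, for each $v$, take the sets $S\cup\{v\}$, where $S$ is an $(r-1)$-subset of $U_v$ on which $\psi_v$ is constant. They are non-edges by (b), and for each $v$ their number is at least
\[
(q+1)s\binom{(1-4\eta)M/((q+1)s)}{r-1}\ge(1-\sqrt\eta)\beta\binom{M-1}{r-1}.
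\]
Since $r\ge3$, the vertex $v$ is the only vertex of $S\cup\{v\}$ that is in no heavy pair inside this set. So no non-edge has been counted twice, and $G$ has at least $(r+1)(1-\sqrt\eta)\beta\binom Mr$ non-edges. But the definition of $\cG$ allows at most $(r+1-\e)\beta\binom Mr$.
\end{proof}

Put $\xi=\e\beta/r$ and $D=\lceil2M/\xi\rceil$. In each $G\in\cG$, replace one non-colorable vertex $v$ by $D$ clones. Let $\F$ be the resulting family, so that $\pi(\F)=\pi(\cG)$.

Suppose that a copy of a member of $\F$ in $H_2$ has one of the clones in $B$. Discarding the other clones, we get a copy of $G$ with $v\in B$. Give each of its other vertices the color $(i,j)$ if it lies in $V_{i,j}$, and the color $(q+1,1)$ if it lies in $B$. This coloring satisfies (a) and (b), a contradiction.

Hence every copy of $\F$ in $H_2$ has a proportion of at most $M/D\le\xi/2$ of its vertices in $B$, and $H_2$ has no perfect $\F$-tiling. So $1-\tau_1(\F)\le(1+\e)\beta$. With \eqref{eq:G} and $\e$ small enough, this proves (ii).
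\end{proof}

For Theorem~\ref{thm:higher}, we split an ordered set $Y$ of size $ds$ into consecutive $d$-sets $Y_1,\dots,Y_s$, which we call its \emph{blocks}.

\begin{construction}[Space Barrier III]\label{con:three}
Let $2\le d<r$ and $q,s,N\in\mathbb N$. The tile $F$ consists of the set $[N]$ together with pairwise disjoint $(r-d)$-sets $C_Y$ of new vertices, one for each $Y\in\binom{[N]}{ds}$. Its edges are the sets $C_Y\cup Y_i$ with $i\in[s]$.

The host $H_3$ has $n$ vertices, split into equal classes $V_1,\dots,V_q$. An $r$-set is a non-edge of $H_3$ if and only if it contains a $d$-set lying in a single class together with a further vertex from $V_1$.
\end{construction}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
We may assume that $\e<1$. Choose $q>r^2/\e$, then an even $s$ with $\big(1-\binom{qd}{d}^{-1}\big)^{s/2}<1/(4q)$, and then a large $N$.

We first show that $\pi_d(F)=0$. Let $\gamma>0$, and let $H$ be a large $n$-vertex $r$-graph with $\bd_d(H)\ge\gamma$. Order its vertices arbitrarily, and put $L=\lceil4s/\gamma\rceil$ and $\eta=\gamma/\big(4\binom Ls\big)$. Color a $ds$-set $Y\subseteq V(H)$ red if at least $\eta\binom n{r-d}$ sets $C$ of size $r-d$ satisfy $C\cup Y_i\in E(H)$ for all $i\in[s]$. Color it blue otherwise.

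Take any $dL$ vertices and split them into $L$ consecutive $d$-sets. A random $(r-d)$-set forms an edge with at least $\gamma L/2$ of these on average. So with probability at least $\gamma/4$ it forms an edge with at least $\gamma L/4\ge s$ of them. By the pigeonhole principle, the union of some $s$ of the $d$-sets is red. Ramsey's theorem now gives $N$ vertices all of whose $ds$-subsets are red. Choosing the sets $C_Y$ greedily, we obtain a copy of $F$.

Next we bound $\bd_d(H_3)$. Extend a $d$-set by $r-d$ vertices, each lying outside $V_1$ and outside the classes of all earlier vertices. Since $d\ge2$, the result is an edge. At each step at most $r$ classes are excluded, so $\bd_d(H_3)\ge1-r^2/q>1-\e$ for large $n$.

Finally, consider a copy of $F$ in $H_3$, and color each element of $[N]$ by the class containing it. If $Y$ has a monochromatic block, then $C_Y$ avoids $V_1$. Choose $Y$ uniformly at random and condition on $Y_2,Y_4,\dots,Y_s$. The odd blocks are then independent uniformly random $d$-subsets of the $s/2$ intervals that precede the even blocks. With probability $1-O(1/N)$, all these intervals have at least $qd$ elements. Every $qd$-set contains a monochromatic $d$-set, so in that case each odd block is monochromatic with probability at least $\binom{qd}d^{-1}$. Hence $Y$ has no monochromatic block with probability at most $1/(2q)$.

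It follows that the number of vertices of the copy in $V_1$ is at most
\[
N+\frac{r-d}{2q}\binom N{ds}\le\frac3{4q}|V(F)|.
\]
So every $F$-tiling in $H_3$ misses at least $n/(4q)$ vertices of $V_1$, and $\sigma_d(F)\ge1-r^2/q>1-\e$.
\end{proof}

\section{Proof of the Absorbing Lemma}

In this section and the next, we fix $1\le d<r$ and a family $\F$ of $r$-graphs of order $f$. For an $r$-graph $H$ with vertex set $V$ and $|V|=n$, let $\K=\K(H)$ be the $f$-graph on $V$ whose edges are the vertex sets of the copies of $\F$ in $H$.

\subsection{Preparation}

Call a tuple in $V^r$ \emph{forbidden} if its entries are distinct and form a non-edge of $H$.

\begin{fact}\label{fact:forb}
Suppose that $\bd_d(H)\ge1-\beta$. If at most $d$ entries of an $r$-tuple are prescribed and the others are independent uniformly random vertices, then the tuple is forbidden with probability at most $\beta$.
\end{fact}

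\begin{proof}
By conditioning, we may assume that exactly $d$ entries are prescribed. If two of them coincide, then the probability is $0$. Otherwise there are at most $(r-d)!\,\beta\binom{n-d}{r-d}\le\beta n^{r-d}$ forbidden completions.
\end{proof}

Our auxiliary $r$-graphs live on probability spaces, so we need supersaturation \cite{ErSi} in the following form. A measurable set $\mathcal B\subseteq\Omega^r$ that is invariant under permuting coordinates will be called a set of \emph{bad} tuples. For $\omega_1,\dots,\omega_m\in\Omega$, let $G(\omega_1,\dots,\omega_m)$ be the $r$-graph on $[m]$ in which $e$ is an edge if and only if $(\omega_i)_{i\in e}$ is not bad.

\begin{lemma}\label{lem:super}
For every $\gamma>0$ there is $\eta_0=\eta_0(\gamma,d,\F)>0$ with the following property. Let $\Omega$ be a probability space with a set of bad tuples. Suppose that for all fixed $\omega_1,\dots,\omega_{d-1}\in\Omega$ and independent random $\omega_d,\dots,\omega_r$,
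\[
\mathbb P\big((\omega_1,\dots,\omega_r)\text{ is bad}\big)\le1-\pi_{d-1}(\F)-\gamma.
\]
Then, for independent random $\omega_1,\dots,\omega_f$, the $r$-graph $G(\omega_1,\dots,\omega_f)$ contains a copy of $\F$ with probability at least $\eta_0$.
\end{lemma}

\begin{proof}
Put $j=d-1$. Let $M$ be large in terms of $\gamma$, $d$ and $\F$, and let $G=G(\omega_1,\dots,\omega_M)$ for independent random points. Fix a $j$-set $J\subseteq[M]$ and condition on $(\omega_i)_{i\in J}$. The degree of $J$ in $G$, divided by $\binom{M-j}{r-j}$, has mean at least $\pi_j(\F)+\gamma$. Changing one of the other $M-j$ points changes this ratio by at most $r/(M-j)$. By McDiarmid's inequality \cite{McD}, the ratio is below $\pi_j(\F)+\gamma/2$ with probability at most $\exp(-\gamma^2(M-j)/(2r^2))$.

A union bound over $J$ shows that $\bd_j(G)\ge\pi_j(\F)+\gamma/2$ with probability at least $1/2$. In that case $G$ contains a copy of $\F$. By symmetry, we may take $\eta_0=1/\big(2\binom Mf\big)$.
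\end{proof}

Following Lo and Markstr\"om \cite{LM}, we say that $x,y\in V$ (not necessarily distinct) are \emph{$(\eta,j)$-reachable} if there are at least $\eta n^{jf-1}$ sets $S\subseteq V\setminus\{x,y\}$ of size $jf-1$ such that both $\K[S\cup\{x\}]$ and $\K[S\cup\{y\}]$ have perfect matchings. We call these sets $S$ \emph{connectors}. The following is their absorbing lemma, applied to the host $\K$ with a single edge as the tile.

\begin{lemma}[{\cite[Lemma 1.1]{LM}}]\label{lem:LM}
For all $f\ge2$, $j\ge1$ and $\eta,\zeta>0$ there is $\alpha>0$ such that the following holds for large $n$. Let $\K$ be an $n$-vertex $f$-graph in which any two vertices are $(\eta,j)$-reachable. Then there is a set $W$ of at most $\zeta n$ vertices such that $\K[W\cup U]$ has a perfect matching for every $U\subseteq V(\K)\setminus W$ with $|U|\le\alpha n$ and $f\mid|U|$.
\end{lemma}

\subsection{The replacement lemma}

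The next lemma deals with covering and divisibility barriers simultaneously. We order the vertices at random and require that the last vertex of every edge be replaceable. This only doubles the density of missing edges, and it makes the last vertex of any copy of $\F$ replaceable.

\begin{lemma}\label{lem:replace}
For every $\gamma>0$ there is $\eta>0$ such that the following holds for large $n$. If $\bd_d(H)\ge(1+\pi_{d-1}(\F))/2+\gamma$ and $g\colon V\to V$ is any function, then there are at least $\eta n$ vertices $y$ such that $y$ and $g(y)$ are $(\eta,1)$-reachable.
\end{lemma}

\begin{proof}
Put $\beta=(1-\pi_{d-1}(\F))/2-\gamma$, so that $\bd_d(H)\ge1-\beta$. Let $\Omega=V\times[0,1]$ with the uniform measure, and write $\omega_i=(y_i,u_i)$. Declare $(\omega_1,\dots,\omega_r)$ bad if
\begin{enumerate}[(1)]
\item $(y_1,\dots,y_r)$ is forbidden, or
\item there is an $i$ with $u_i>u_h$ for all $h\ne i$, and replacing $y_i$ by $g(y_i)$ in $(y_1,\dots,y_r)$ gives a forbidden tuple.
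\end{enumerate}
Fix $\omega_1,\dots,\omega_{d-1}$. By Fact~\ref{fact:forb}, (1) has probability at most $\beta$. For (2), condition on all the labels $u_h$, which determine $i$, and then on $y_i$. At most $d$ entries of the modified tuple are now prescribed, so (2) also has probability at most $\beta$. Since $2\beta\le1-\pi_{d-1}(\F)-\gamma$, Lemma~\ref{lem:super} applies.

Take independent random $\omega_1,\dots,\omega_f$. With probability $1-O(1/n)$, the labels are distinct, the vertices $y_1,\dots,y_f$ are distinct, and $g(y_i)\ne y_h$ for all $i\ne h$. So with probability at least $\eta_0/2$, all this holds and $G(\omega_1,\dots,\omega_f)$ contains a copy $F$ of $\F$.

In this event, let $u_i$ be the largest of the $f$ labels, and let $S=\{y_h:h\ne i\}$. Since (1) fails for every edge of $F$, we have $S\cup\{y_i\}\in\K$. Moreover, $i$ has the largest label in every edge of $F$ that contains it. Since (2) fails for these edges, we also have $S\cup\{g(y_i)\}\in\K$.

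Put $\eta=\eta_0/(4f!)$. We have found at least $2\eta n^f$ pairs $(y,S)$ such that $S$ is a connector of size $f-1$ for $y$ and $g(y)$. Each $y$ is in at most $n^{f-1}$ of these pairs, so at least $\eta n$ vertices $y$ are in at least $\eta n^{f-1}$ of them.
\end{proof}

\subsection{Proof of Lemma \ref{lem:abs}}

Let $\eta$ be given by Lemma~\ref{lem:replace}, and call two vertices \emph{close} if they are $(\eta,1)$-reachable. Taking $g$ to be constant shows that every vertex is close to at least $\eta n$ vertices. In particular, $\K$ has at least $\eta^2n^f/f$ edges.

Next let $V=A\cup B$ be a partition, and let $a\in A$ and $b\in B$. Take $g$ equal to $b$ on $A$ and equal to $a$ on $B$. Then $b$ is close to at least $\eta n/2$ vertices of $A$, or $a$ is close to at least $\eta n/2$ vertices of $B$. As $a$ and $b$ were arbitrary, we conclude that
\begin{equation}\label{eq:cut}
\begin{gathered}
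\text{every $b\in B$ is close to at least $\eta n/2$ vertices of $A$, or}\\
\text{every $a\in A$ is close to at least $\eta n/2$ vertices of $B$.}
\end{gathered}
\end{equation}

Put $\ell=\lceil4/\eta^2\rceil+1$, and choose $1/n\ll\eta_\ell\ll\dots\ll\eta_2\ll\eta_1=\eta$. Fix $x\in V$, and let $A_j$ be the set of all $y$ such that $x$ and $y$ are $(\eta_j,j)$-reachable. Then $|A_1|\ge\eta n$. For $j<\ell$ the following two statements hold.
\begin{enumerate}[(a)]
\item $A_j\subseteq A_{j+1}$. Indeed, a connector for $x$ and $y$ remains a connector when we add an edge of $\K$ that avoids it, $x$ and $y$.
\item If $y$ is close to at least $\eta^2n/4$ vertices of $A_j$, then $y\in A_{j+1}$. Indeed, choose such a vertex $z\notin\{x,y\}$, a connector $S_1$ of size $jf-1$ for $x$ and $z$, and a connector $S_2$ of size $f-1$ for $z$ and $y$, with $S_1$, $S_2$ and $\{x,y,z\}$ pairwise disjoint. Then $S_1\cup S_2\cup\{z\}$ is a connector for $x$ and $y$.
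\end{enumerate}
In both cases the disjointness requirements exclude only an $O(1/n)$ proportion of the choices, and each resulting set arises a bounded number of times. So we obtain at least $\eta_{j+1}n^{(j+1)f-1}$ connectors, as required.

Suppose that $j<\ell$ and $A_j\ne V$, and apply \eqref{eq:cut} with $A=A_j$. In the first case, (a) and (b) give $A_{j+1}=V$. In the second case, there are at least $\eta^2n^2/2$ close pairs between $A_j$ and its complement. So at least $\eta^2n/4$ vertices outside $A_j$ are each close to at least $\eta^2n/4$ vertices of $A_j$, and $|A_{j+1}|\ge|A_j|+\eta^2n/4$. The second case cannot occur $\ell-1$ times, so $A_\ell=V$.

Since $x$ was arbitrary, any two vertices are $(\eta_\ell,\ell)$-reachable. Lemma~\ref{lem:LM} with $\zeta=\gamma/(4r)$ completes the proof.\qed

\section{Proof of the Almost Tiling Lemma}

\subsection{Moving points}

For $v\in V$, let $\mathbf 1_v$ be the unit mass at $v$. For $w\colon V\to\mathbb R$ and $S\subseteq V$, write $w(S)=\sum_{v\in S}w(v)$ and $\bar w=w(V)/n$. Call a triple $(a,b,p)\in V\times V\times[0,1]$ \emph{balanced} if $pw(a)+(1-p)w(b)=\bar w$.

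\begin{fact}\label{fact:two}
For every $w\colon V\to\mathbb R$ there is a random balanced triple $(a,b,p)$, taking finitely many values, such that $\mathbb E[p\mathbf 1_a+(1-p)\mathbf 1_b]$ is the uniform distribution on $V$.
\end{fact}

\begin{proof}
We show that every nonnegative measure $\mu$ on $V$ with $\int(w-\bar w)\,d\mu=0$ is a finite nonnegative combination of measures $p\mathbf 1_a+(1-p)\mathbf 1_b$ with $(a,b,p)$ balanced. We use induction on the size of the support.

If $\mu\ne0$, then its support contains vertices $a$ and $b$, possibly equal, with $w(a)\le\bar w\le w(b)$. Choose $p$ so that $(a,b,p)$ is balanced, and subtract from $\mu$ the largest multiple of $p\mathbf 1_a+(1-p)\mathbf 1_b$ that leaves a nonnegative measure. The support shrinks, and the integral remains zero. When $\mu$ is the uniform distribution, comparing total masses shows that the coefficients sum to $1$.
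\end{proof}

Fix $w$, and let time range over the circle $\mathbb T=\mathbb R/\mathbb Z$. A \emph{moving point} is a quadruple $\omega=(a,b,p,u)$, where $(a,b,p)$ is as in Fact~\ref{fact:two} and $u$ is an independent uniformly random element of $\mathbb T$. Its \emph{position} at time $t$ is
\[
X_\omega(t)=\begin{cases}a&\text{if $t$ lies in the half-open arc of length $p$ that starts at $u$ and includes $u$,}\\ b&\text{otherwise.}\end{cases}
\]
We call $u$ and $u+p$ the two \emph{switching times} of $\omega$. Moving points have three properties.
\begin{enumerate}[(M1)]
\item For every fixed $t$, the position $X_\omega(t)$ of a random moving point is uniformly distributed on $V$.
\item For every $\omega$, we have $\int_{\mathbb T}w(X_\omega(t))\,dt=\bar w$.
\item The function $X_\omega$ is right-continuous and changes its value only at switching times.
\end{enumerate}

\subsection{Light copies}

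The next lemma is the core of the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:light}
For all $\gamma>0$ and $0<\alpha<1$ there is $c>0$ such that the following holds for large $n$. Suppose that
\[
\bd_d(H)\ge1-\frac{1-\pi_{d-1}(\F)}{2r}+\gamma,
\]
and let $w\colon V\to[0,\infty)$ satisfy $w(V)\le(1-\alpha)n/f$. Then at least $cn^f$ edges $S$ of $\K$ satisfy $w(S)\le1-\alpha/2$.
\end{lemma}

\begin{proof}
Put $\beta=(1-\pi_{d-1}(\F))/(2r)-\gamma$, so that $\bd_d(H)\ge1-\beta$. Let $\Omega$ be the probability space of moving points for $w$, and abbreviate $X_{\omega_i}$ to $X_i$. Declare $(\omega_1,\dots,\omega_r)$ bad if the tuple
\[
\mathbf X(t)=(X_1(t),\dots,X_r(t))
\]
is forbidden for some $t\in\mathbb T$. By (M3), $\mathbf X(t)$ equals the value of $\mathbf X$ at the most recent switching time of any of the $r$ points. So the points form a bad tuple if and only if $\mathbf X$ is forbidden at one of their $2r$ switching times.

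Fix $\omega_1,\dots,\omega_{d-1}$, fix $i\in[r]$, and let $t$ be one of the two switching times of $\omega_i$. Conditioning on $\omega_i$ determines $t$ and prescribes at most $d$ entries of $\mathbf X(t)$. The remaining points are independent of $\omega_i$ and of each other. By (M1), their positions at time $t$ are independent and uniform. Hence $\mathbf X(t)$ is forbidden with probability at most $\beta$, by Fact~\ref{fact:forb}. Summing over the $2r$ switching times gives
\[
\mathbb P\big((\omega_1,\dots,\omega_r)\text{ is bad}\big)\le2r\beta\le1-\pi_{d-1}(\F)-\gamma.
\]

Now take independent random $\omega_1,\dots,\omega_f$, and let $\mathcal E$ be the event that $G(\omega_1,\dots,\omega_f)$ contains a copy of $\F$. By Lemma~\ref{lem:super}, $\mathbb P(\mathcal E)\ge\eta_0$, where $\eta_0$ does not depend on $n$, $H$ or $w$. When $\mathcal E$ holds, the positions $X_1(t),\dots,X_f(t)$ form an edge of $\K$ at every time $t$ at which they are distinct.

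Let $Z(t)=\sum_{i=1}^fw(X_i(t))\ge0$. By (M2), we always have $\int_{\mathbb T}Z(t)\,dt=f\bar w\le1-\alpha$. By Markov's inequality, the set of times with $Z(t)>1-\alpha/2$ has measure at most $(1-\alpha)/(1-\alpha/2)\le1-\alpha/2$. So by Fubini's theorem there is a fixed time $t$ with
\[
\mathbb P\big(\mathcal E\text{ holds and }Z(t)\le1-\alpha/2\big)\ge\alpha\eta_0/2.
\]
At this time, $(X_1(t),\dots,X_f(t))$ is uniformly distributed on $V^f$ by (M1). It has a repeated entry with probability at most $f^2/n\le\alpha\eta_0/4$. Thus at least $\alpha\eta_0n^f/4$ tuples in $V^f$ are orderings of edges of $\K$ with weight at most $1-\alpha/2$. We may take $c=\alpha\eta_0/(4f!)$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:almost}}

A \emph{fractional matching} in $\K$ is an assignment of weights $x_S\ge0$ to its edges such that $\sum_{S\ni v}x_S\le1$ for every vertex $v$. Its \emph{size} is $\sum_Sx_S$. We use Kahn's form of the Frankl--R\"odl--Pippenger theorem.

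\begin{theorem}[Kahn \cite{Kahn}]\label{thm:Kahn}
For all $f\ge2$ and $\alpha>0$ there is $\xi>0$ with the following property. Suppose that an $f$-graph has a fractional matching $(x_S)$ of size $m$ such that $\sum_{S\supseteq\{u,v\}}x_S\le\xi$ for all distinct vertices $u,v$. Then it has a matching with at least $(1-\alpha)m$ edges.
\end{theorem}

We may assume that $\alpha<1$, and it is enough to find a tiling that misses at most $2\alpha n$ vertices. Take $c$ from Lemma~\ref{lem:light} and put $C=2/(c\alpha)$. Let $m$ be the maximum size of a fractional matching in $\K$ subject to $x_S\le Cn^{1-f}$ for all $S$. By linear programming duality,
\[
m=\min_{w\colon V\to[0,\infty)}\left(w(V)+Cn^{1-f}\sum_{S\in\K}\max\{0,1-w(S)\}\right).
\]
If $w(V)\le(1-\alpha)n/f$, then Lemma~\ref{lem:light} shows that the second term is at least $Cn^{1-f}\cdot cn^f\cdot\alpha/2=n$. Hence $m\ge(1-\alpha)n/f$.

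In an optimal fractional matching, the edges through any two given vertices have total weight at most $n^{f-2}\cdot Cn^{1-f}=C/n$. For large $n$, Theorem~\ref{thm:Kahn} gives a matching in $\K$ with at least $(1-\alpha)^2n/f$ edges. This is an $\F$-tiling of $H$ that misses at most $2\alpha n$ vertices.\qed

\section{Concluding Remarks}

Let $\kappa_d(F)$ be the normalized minimum $d$-degree threshold for every vertex to lie in a copy of $F$. This parameter was considered in \cite{HZZ}, and it is studied for particular $3$-graphs in \cite{FMZ}. Lemma~\ref{lem:replace} with a constant function $g$ gives $\kappa_d(F)\le(1+\pi_{d-1}(F))/2$. So for every $r$-graph $F$ we have
\[
\pi(F)\le\kappa_1(F)\le\frac{1+\pi(F)}2
\qquad\text{and}\qquad
\kappa_1(F)\le\tau_1(F)\le\frac{2r-1+\pi(F)}{2r}.
\]

\smallskip
Theorem~\ref{thm:main} determines thresholds only up to a constant factor, and it is natural to ask for an exact formula in the case of cliques. Let $K$ be a complete $r$-graph of order $f$. One obvious barrier is a $K$-free $r$-graph on slightly more than $(1-1/f)n$ vertices, together with all $r$-sets that meet the remaining vertices. It gives
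\begin{equation}\label{eq:naive}
\tau_1(K)\ge1-(1-1/f)^{r-1}(1-\pi(K)).
\end{equation}
Equality holds for $r=2$ by \cite{HS}, and for $r=f=3$ by \cite{HPS}. For the tetrahedron, Tur\'an's conjecture $\pi(K_4^3)=5/9$ would make the right side equal to $3/4$, which is also the codegree threshold \cite{KM,LM}. The true value is larger.

\begin{proposition}
$\tau_1(K_4^3)\ge\frac34+\frac1{1156}$.
\end{proposition}

\begin{proof}
Let $4\mid n$. Take a set $A$ of $n/2-1$ vertices, and split the set $B$ of remaining vertices into $34$ nearly equal classes $X_i,Y_i$ with $i\in\mathbb Z_{17}$. Call a pair \emph{special} if it joins $X_i$ to $Y_i$ for some $i$. The edges are
\begin{itemize}
\item all triples with at least two vertices in $A$;
\item all triples consisting of a vertex of $A$ and a non-special pair in $B$;
\item all triples $xyz$ with $x\in X_i$, $y\in Y_i$ and $z\in B$, where $z$ lies in none of the ten classes $X_i$, $Y_i$, $X_{i+1},\dots,X_{i+4}$, $Y_{i+5},\dots,Y_{i+8}$.
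\end{itemize}

Every edge inside $B$ contains a special pair, so no tetrahedron has exactly three vertices in $B$. Suppose that $xyzz'$ is a tetrahedron in $B$, where $xy$ is special with index $i$. Neither $z$ nor $z'$ has index $i$. As $xzz'$ is an edge, the pair $zz'$ is special, with some index $j\ne i$. By symmetry we may assume that $j-i\in\{1,\dots,8\}$. But then $xyz$ or $xyz'$ is a non-edge. So every tetrahedron has at least two vertices in $A$, and there is no perfect tiling.

Put $m=n/68$. Up to an error of $O(n)$, a vertex of $A$ lies in only $17m^2$ non-edges. A vertex of $B$ lies in $\frac34\binom n2-34m^2$ edges that meet $A$. Inside $B$, it lies in $24m^2$ edges as a member of the special pair, and in $12m^2$ edges as the third vertex. Thus the minimum vertex degree is $\frac34\binom n2+2m^2+O(n)=\big(\frac34+\frac1{1156}+o(1)\big)\binom n2$.
\end{proof}

So either Tur\'an's conjecture is false, or \eqref{eq:naive} is already strict for the tetrahedron.

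\smallskip
We close with two problems. First, we have not determined the optimal constant in Theorem~\ref{thm:main}. For $d=1$ and $r\ge3$, it lies between $r/2$ and $2r$ for single tiles, and between $r+1$ and $2r$ for families. Second, when $\pi(F)$ is small, the two bounds given by Theorems~\ref{thm:main} and~\ref{thm:sharp} (i) differ by a factor of order $\ln(1/\pi(F))$. Is there an absolute constant $c>0$ such that $\tau_1(F)\le\pi(F)^{c/r}$ for every $r$-graph $F$ with $\pi(F)>0$?

\end{document}
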